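\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand\A{\mathcal{A}}
\newcommand\B{\mathcal{B}}
\newcommand\J{\mathcal{J}}
\newcommand\UF{\mathcal{U}}
\newcommand\KK{\mathcal{K}}
\newcommand\CC{\mathcal{C}}
\newcommand\Nat{\mathbb{N}}
\newcommand\T{\mathsf{T}}
\newcommand\Ret{\mathsf{Ret}}
\newcommand\BFTop{\mathbf{BFTop}}
\newcommand\sub{\subseteq}
\newcommand\olp{\between}
\newcommand\CONV[1]{{#1}^{\sim}}
\newcommand\SEQ{\mathbin{;}}
\newcommand\val[1]{\llbracket #1\rrbracket}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newenvironment{proof}{\par\noindent\textbf{Proof:}}{\hfill$\Box$\par\medbreak}
\newenvironment{remark}{\begin{quote}\small\textbf{Remark.}}{\end{quote}}

\title{Fair Interfaces and Arbitrary Basic Topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

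\begin{document}
\maketitle

\begin{abstract}
  A server is often allowed to turn a request down, as long as it does not do
  so too persistently. Such a promise is a fairness property. Hancock and
  Hyvernat showed that interfaces without such promises, with simulations as
  morphisms, are dual to the ``generated'' basic topologies.

  We extend the duality to all basic topologies. Classically, each of them is
  the topology of an interface with refusable transactions and a fairness
  property. Between such interfaces, continuous relations are exactly the
  converses of fair simulations. A countable basic topology needs only a
  countable interface.

  Constructively, we replace fairness by an underlying implementation. In
  predicative type theory this gives a duality with exactly those basic
  topologies whose two operators are set-presented. We identify the
  set-theoretic principle under which it reaches every basic topology. This
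  principle follows from the power set axiom, and we show that it is also
  consistent with the negation of that axiom.
\end{abstract}

\section{Introduction, frameworks and notation}

A program that calls a service must be prepared for the answer ``busy, try
again later''. The signature of the service shows that this answer is
possible, and a description of its states shows that it changes nothing.
Neither rules out a server that is busy for ever. For that, the contract needs
a \emph{fairness} clause, which constrains infinite behaviors.

Hancock and Hyvernat~\cite{HH} describe an interface without such a clause by
an \emph{interaction structure}. What clients can achieve is then a closure
operator~$\A$, and what servers can maintain is an interior operator~$\J$.
Together they form a basic topology in Sambin's sense. The main result
of~\cite{HH} identifies general simulations with continuous relations, and so
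gives a duality with the \emph{generated} basic topologies.

Generated topologies are special, because $\J$ is determined by~$\A$. A
one-element base with $\A(U)=U$ and $\J(V)=\emptyset$ is already out of reach.
Hancock and Hyvernat ask how more basic topologies can be interpreted
\cite[\S6.2.4]{HH}, and separately what fairness means topologically
\cite[\S7]{HH}. Our main result answers the first question by means of
fairness.

\begin{quote}
  \emph{The whole category of basic topologies is dual to a category of fair
  interfaces and fair simulations, which has the interaction structures and
  general simulations as a full subcategory}
  (proposition~\ref{prop:main}).
\end{quote}

The proof is classical, and we show that it has to be. For a constructive
result we turn to a construction proposed in \cite[\S6.2.4]{HH}, whose scope
was left open there. We determine its range and its morphisms predicatively
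(proposition~\ref{prop:components}). We then find the exact condition for it
to give all basic topologies (proposition~\ref{prop:CI}), and show that this
condition can hold in the absence of power sets
(proposition~\ref{prop:model}).

Several descriptions of non-generated topologies are already known.
Valentini~\cite{Val} studies generation from proper axioms for both the cover
and the positivity relation. Ciraulo and Sambin~\cite{CS} analyze the
topologies in which one operator determines the other. Ciraulo and
Vickers~\cite{CV}, and Ciraulo, Kawai and Maschio~\cite{CKM}, describe an
arbitrary basic topology as a sup-lattice with a sub-sup-lattice of its dual,
or classically with a quotient. Hyvernat~\cite{Hyv} factors interior operators
through relations. We use the last two ideas, in
sections~\ref{sec:retry} and~\ref{sec:components}. Here the aim is to realize
both operators by the clients and servers of an interface, and the continuous
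relations by simulations.

\subsection{Plan of the paper}

Section~\ref{sec:fair} introduces fair structures and their simulations.
Section~\ref{sec:link} proves the duality and its countable version, and then
refutes three tempting strengthenings. Section~\ref{sec:components} gives the
predicative duality. Section~\ref{sec:power} examines the size hypothesis that
remains in it.

\subsection{Mathematical frameworks}

\begin{itemize}
  \item Sections~\ref{sec:fair} and~\ref{sec:link} are in ZFC, except where
    stated.
  \item Section~\ref{sec:components} is in the framework of~\cite{HH}:
    Martin-L\"of type theory with equality, and with inductive and coinductive
    definitions.
  \item Section~\ref{sec:power} concerns the constructive set theory
    CZF~\cite{AR} with the full separation scheme, written CZF+Sep. Operators
    on subsets are then class functions, and statements about all operators
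    are schemes. Adding the power set axiom gives IZF.
\end{itemize}
The next subsection is valid in all three.

\subsection{Notation, and the generated case}

We write $U\olp V$ when $U\cap V$ is inhabited. For a relation
$R\sub S\times S'$, we write $\CONV R$ for its converse, and $R(s)$ and $R(U)$
for direct images. The composite $R\SEQ Q$ is $R$ followed by~$Q$.

A \emph{basic topology} $X=(S,\A,\J)$ consists of a closure operator~$\A$ and
an interior operator~$\J$ on the subsets of~$S$. The fixed points of~$\J$ are
called \emph{closed}; unions of closed sets are closed. One requires
\emph{compatibility}: if $Z$ is closed and $\A(U)\olp Z$, then $U\olp Z$.

The converse of $R\sub S\times S'$ is \emph{continuous} from $X'$ to $X$ if,
for all $U$ and $V$,
\[
  \text{(C1)}\quad R(\A(U))\sub\A'(R(U)),
  \qquad
  \text{(C2)}\quad \CONV R(\J'(V))\sub\J(\CONV R(V)).
\]
Condition (C2) says that $\CONV R$ sends closed sets to closed sets. We put
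$R_1\approx R_2$ if $\A'(R_1(s))=\A'(R_2(s))$ for all~$s$. Basic topologies and
continuous relations, with this equality, form the category $\BFTop$.

An \emph{interaction structure} $w$ on $S$ gives a set $A(s)$ of commands for
each state~$s$, a set $D(s,a)$ of responses for each command~$a$, and a next
state $s[a/d]$ for each response~$d$. Commands are chosen by the Angel, and
responses by the Demon. Let $s[a]=\{s[a/d]\mid d\in D(s,a)\}$ be the set of
\emph{outcomes} of~$a$.

A subset $Y$ is \emph{saturated} if $s[a]\sub Y$ implies $s\in Y$. A subset
$Z$ is \emph{invariant} if $s[a]\olp Z$ for all $s\in Z$ and $a\in A(s)$. Let
$\A_w(U)$ be the least saturated set including~$U$, let $\J_w(V)$ be the
greatest invariant subset of~$V$, and put $\T(w)=(S,\A_w,\J_w)$. These are the
\emph{generated} topologies. A \emph{general simulation} $R:w\to w'$ is a
relation with $R(s)\sub\A_{w'}(R(s[a]))$ for all $s$ and~$a$.

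\begin{prop}[Hancock and Hyvernat {\cite[\S6.2]{HH}}]\label{prop:HH}
  $\T(w)$ is a basic topology. A relation is a general simulation $w\to w'$
  iff it satisfies {\rm(C1)} for $\T(w)$ and $\T(w')$, and it then satisfies
  {\rm(C2)}.
\end{prop}
\begin{proof}
  We recall the argument, to make plain that it uses no choice. If $Z$ is
  invariant, then $\{s\mid s\in Z\Rightarrow U\olp Z\}$ is saturated and
  includes~$U$. This is compatibility.

  If $R$ is a simulation, then $\{s\mid R(s)\sub\A_{w'}(R(U))\}$ is saturated
  and includes~$U$, which gives (C1). For the converse take $U=s[a]$.

  Finally, let $Z'$ be invariant and $s\in\CONV R(Z')$. For each command $a$
  we have $\A_{w'}(R(s[a]))\olp Z'$, so $R(s[a])\olp Z'$. Thus $\CONV R(Z')$
  is invariant.
\end{proof}

\section{Fair structures}\label{sec:fair}

\subsection{Clients and servers}

A \emph{trace} from $s$ is a finite sequence of steps $(s_i,a_i,d_i)$ with
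$s_0=s$ and $s_{i+1}=s_i[a_i/d_i]$. A \emph{run} is an infinite such sequence.

A \emph{client} at $s$ is a strategy for the Angel. After each trace from $s$
that follows it, it either issues a command or exits. A trace after which it
exits is \emph{complete}. A \emph{program} is a client that is followed by no
run. A \emph{server} at $s$ is a strategy for the Demon. After each trace from
$s$ that follows it, it gives a response to every command.

\begin{defn}
  A \emph{fair structure} $F=(w,N)$ is an interaction structure with a set $N$
  of runs, called \emph{unfair}. We require that a run is unfair iff the run
  obtained by deleting its first step is unfair.

  A client is \emph{terminating} if every run that follows it is unfair. A
  server is \emph{fair} if no run that follows it is unfair. Put
  $\T(F)=(S,\A_F,\J_F)$, where
  \begin{itemize}
    \item $s\in\A_F(U)$ iff some terminating client at $s$ exits only in $U$;
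    \item $s\in\J_F(V)$ iff some fair server at $s$ stays in $V$, meaning that
      every trace following it ends in~$V$.
  \end{itemize}
\end{defn}

Thus the client may rely on exactly the property that the server must
guarantee.

\begin{lem}\label{lem:basic}
  $\T(F)$ is a basic topology.
\end{lem}
\begin{proof}
  Both operators are monotone. Exiting at once shows $U\sub\A_F(U)$. Continue
  a terminating client at each exit by another terminating client. A run of
  the composite either follows the first client or has a tail following one of
  the others, so it is unfair. Hence $\A_F\A_F(U)\sub\A_F(U)$.

  The empty trace shows $\J_F(V)\sub V$. What remains of a fair server after a
  trace is again a fair server. So a fair server that stays in $V$ stays in
  $\J_F(V)$, and $\J_F(V)\sub\J_F\J_F(V)$.

  If $s\in\A_F(U)\cap\J_F(V)$, play the client against the server. No run
  follows both, so the client exits, in a state of $U\cap\J_F(V)$.
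\end{proof}

We shall need a few classical facts. For a basic topology, put
$\B(U)=S\setminus\J(S\setminus U)$. Thus $s\in\B(U)$ iff $U$ overlaps every
closed set containing~$s$.

\begin{lem}\label{lem:classical}\leavevmode
  \begin{enumerate}
    \item $\A(U)\sub\B(U)$, with equality in a generated topology.
    \item If $R$ satisfies {\rm(C2)}, then $R(\B(U))\sub\B'(R(U))$.
    \item $s\in\A_w(U)$ iff some program of $w$ at $s$ exits only in $U$.
  \end{enumerate}
\end{lem}
\begin{proof}
  \textit{1.} The inclusion is compatibility. Equality holds in $\T(w)$
  because the invariant sets are the complements of the saturated sets.

  \textit{2.} Let $s\in\B(U)$ and $t\in R(s)$. If $Z'$ is closed and
  contains~$t$, then $\CONV R(Z')$ is closed and contains~$s$. It therefore
  overlaps $U$, so $Z'\olp R(U)$.

  \textit{3.} The states having such a program form a saturated set including
  $U$. From a state outside $\A_w(U)$ the Demon can stay outside $\A_w(U)$, so
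  a client that exits only in $U$ is followed by a run.
\end{proof}

\subsection{Fair simulations}

Let $F=(w,N)$ be a high-level and $F'=(w',N')$ a low-level fair structure, and
let $R\sub S\times S'$. A \emph{translator} for $R$ works in rounds, each
starting from a pair $(s,t)\in R$. In a round it
\begin{enumerate}
  \item receives a command $a$ of $w$ at $s$, and chooses a program of $w'$
    at~$t$;
  \item receives a complete trace of that program, ending in some state $t_1$,
    and returns a response $d$ with $(s[a/d],t_1)\in R$.
\end{enumerate}
The next round starts from this new pair. The choices may depend on earlier
rounds.

\begin{defn}
  $R$ is a \emph{fair simulation} $F\to F'$ if from each pair in $R$ there is
  a translator with the following property. Whenever an infinite sequence of
  rounds produces an unfair high-level run, its low-level traces concatenate
  to an unfair (in particular infinite) run.
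\end{defn}

If $N=\emptyset$, this is just a general simulation, by
lemma~\ref{lem:classical}(3). Identities are fair simulations. So are
composites, by stacking translators: a program translated step by step into
programs is again a program, and unfairness passes down through both levels.

\begin{lem}\label{lem:sound}
  The converse of a fair simulation $F\to F'$ is continuous from $\T(F')$ to
  $\T(F)$.
\end{lem}
\begin{proof}
  Fix $(s,t)\in R$ and a translator from this pair.

  For (C1), take a terminating client at $s$ that exits only in $U$, and feed
  its commands to the translator. An infinite sequence of rounds gives an
  unfair high-level run, hence an unfair low-level run. In particular,
  infinitely many rounds cannot pass without a low-level command, so we have
  defined a client at~$t$. It exits only in $R(U)$. Each round is finite, so
  every run following this client comes from infinitely many rounds, and is
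  unfair. Thus $t\in\A_{F'}(R(U))$.

  For (C2), take a fair server at $t$ that stays in $V$, and let it answer the
  translator's programs. Every round finishes, so we get a server at $s$ that
  stays in $\CONV R(V)$. An unfair run following it would give an unfair run
  following the server at~$t$. Thus $s\in\J_F(\CONV R(V))$.
\end{proof}

We identify fair simulations up to $\approx$. Then $\T$ is a faithful functor
from fair structures to $\BFTop^{\mathrm{op}}$. The category of~\cite{HH} is
the full subcategory on the structures $(w,\emptyset)$.

\section{The link with arbitrary basic topologies}\label{sec:link}

\subsection{An undetermined game}

Suppose $s\in\B(U)\setminus\A(U)$. Then no client may force a visit to $U$,
and no server may prevent one. We therefore need a game that neither party
wins. We use a form of the familiar ultrafilter game, with its
strategy-stealing proof.

Fix a non-principal ultrafilter $\UF$ on $\Nat$. In round $i$, the Angel plays
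$m_i\in\Nat$ (``I call at time $m_i$''), and the Demon plays $n_i>m_i$ (``I am
busy until time $n_i$''). A play is \emph{busy} if, for some $j$,
\[
  m_j<n_j<m_{j+1}<n_{j+1}<\cdots
  \qquad\text{and}\qquad
  \bigcup_{i\ge j}[m_i,n_i)\in\UF .
\]
Deleting or adding finitely many rounds does not affect this property.

\begin{lem}\label{lem:game}\leavevmode
  \begin{enumerate}
    \item Every strategy for the Demon is followed by a busy play.
    \item Every strategy for the Angel is followed by a play that is not busy.
  \end{enumerate}
\end{lem}
\begin{proof}
  \textit{1.} We build two plays $P_0$ and $P_1$. Put $x_0=0$. At stage $k$,
  the Angel plays $x_k$ in $P_{k\bmod 2}$, and $x_{k+1}$ is the Demon's
  answer. Both plays are strictly increasing. Their unions of intervals are
  $\bigcup_i[x_{2i},x_{2i+1})$ and $\bigcup_i[x_{2i+1},x_{2i+2})$. These
  partition $\Nat$, so one of them is in $\UF$.

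  \textit{2.} Suppose that every position following the strategy can be
  extended to include a further move with $m_{i+1}\le n_i$. Then some play has
  infinitely many such moves, and is not busy.

  Otherwise there is a position, ending with a move $x_0$ of the Angel, after
  which she always exceeds the Demon's last move. We continue it in two ways,
  $P_0$ and~$P_1$. Put $x_1=x_0+1$. At stage $k\ge1$, the Demon plays $x_k$ in
  $P_{k\bmod 2}$, and $x_{k+1}$ is the Angel's answer. The sequence $(x_k)$ is
  strictly increasing, so his moves are legal. Apart from finitely many, the
  intervals of $P_1$ are the $[x_{2i},x_{2i+1})$ and those of $P_0$ are the
  $[x_{2i+1},x_{2i+2})$. The two unions have finite intersection, so they are
  not both in~$\UF$.
\end{proof}

\subsection{Retry structures}\label{sec:retry}

Let $v$ be an interaction structure on $S$ in which some commands are marked
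as \emph{reliable}, and let $w$ be its restriction to those commands. A
\emph{transaction} at $s$ is a program of $v$ at $s$ that may issue an
unreliable command. Transactions are submitted whole, and the server either
performs them whole or refuses them.

\begin{defn}
  The \emph{retry structure} $\Ret(v,w)$ is the fair structure on $S$ whose
  commands at $s$ are:
  \begin{itemize}
    \item the reliable commands, with their responses and next states;
    \item the pairs $(p,m)$, where $p$ is a transaction at $s$ and $m\in\Nat$.
      A response is either a \emph{commit}, that is, a complete trace of $p$,
      which leads to the last state of that trace; or a \emph{refusal}, that
      is, an integer $n>m$, which leaves the state unchanged.
  \end{itemize}
  A run is unfair iff from some step on it consists of refusals whose integers
  form a busy play.
\end{defn}

In words: a server that ends up refusing everything must not be busy most of
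the time. If all commands are reliable there are no transactions, and
$\Ret(w,w)=(w,\emptyset)$.

\begin{prop}\label{prop:retry}
  $\T(\Ret(v,w))=(S,\A_w,\J_v)$.
\end{prop}
\begin{proof}
  Write $F=\Ret(v,w)$. There are four inclusions.
  \begin{itemize}
  \item $\A_w(U)\sub\A_F(U)$. A program of $w$ is a terminating client of $F$.

  \item $\A_F(U)\sub\A_w(U)$. The set $Z=S\setminus\A_w(U)$ is invariant
    for~$w$. Take a client at $s\in Z$ that exits only in $U$. Let the Demon
    answer each reliable command by a fixed response that stays in $Z$, and
    refuse every transaction. His only remaining freedom is the choice of the
    integers. The state stays in $Z$, so the client never exits.

    If some resulting run contains only finitely many transactions, it is not
    unfair. Otherwise the client always comes to a next transaction, and so
    defines a strategy for the Angel in the game of lemma~\ref{lem:game}. A
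    play that is not busy again gives a run that is not unfair. In both cases
    the client is not terminating.

  \item $\J_v(V)\sub\J_F(V)$. Put $Z=\J_v(V)$. By invariance, every program of
    $v$ at a state of $Z$ has a complete trace ending in~$Z$. So the Demon can
    stay in $Z$ without ever refusing, and this server is fair.

  \item $\J_F(V)\sub\J_v(V)$. We show that $Z=\J_F(V)$ is invariant for $v$.
    Let $s\in Z$ and let $a$ be a command of $v$ at~$s$. By
    lemma~\ref{lem:basic}, some fair server at $s$ stays in $Z$. If $a$ is
    reliable, its response shows $s[a]\olp Z$.

    Otherwise ``issue $a$, then exit'' is a transaction $p$. Submit
    $(p,m_0)$, $(p,m_1)$ and so on, for as long as the server refuses. If it
    always refused, whatever the $m_i$, it would define a strategy for the
    Demon in the game. Lemma~\ref{lem:game}(1) would then give an unfair run
    following it. So it commits after some such sequence, and the new state
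    lies in $s[a]\cap Z$.
  \end{itemize}
\end{proof}

\subsection{The duality}

We can now prove the main result.

\begin{prop}\label{prop:main}\leavevmode
  \begin{enumerate}
    \item Every basic topology on a set $S$ is $\T(F)$ for a retry structure
      $F$ on~$S$.
    \item A relation $R$ is a fair simulation between retry structures $F$ and
      $F'$ iff $\CONV R$ is continuous from $\T(F')$ to $\T(F)$.
  \end{enumerate}
  Hence $\T$ is an equivalence between the category of retry structures and
  fair simulations and the whole of $\BFTop^{\mathrm{op}}$.
\end{prop}
\begin{proof}
  \textit{1.} Given $(S,\A,\J)$, let the commands of $v$ at $s$ be the subsets
  $U$ with $s\in\B(U)$. The responses to $U$ are its elements, each being its
  own next state. Call $U$ reliable if $s\in\A(U)$. By
  lemma~\ref{lem:classical}(1), every such $U$ is indeed a command.

  Each $s\in\A(U)$ has the reliable command $U$, so $\A(U)\sub\A_w(U)$.
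  Conversely $\A(U)$ is saturated for $w$, because $\A$ is a closure operator.
  So $\A_w=\A$.

  Closed sets are invariant for $v$, by the description of $\B$. If $Z$ is not
  closed, take $s\in Z\setminus\J(Z)$. Then $S\setminus Z$ is a command at $s$
  with no outcome in~$Z$, so $Z$ is not invariant. Thus $\J_v=\J$, and we
  conclude by proposition~\ref{prop:retry}.

  \smallbreak
  \textit{2.} One direction is lemma~\ref{lem:sound}. For the other, let
  $F=\Ret(v,w)$ and $F'=\Ret(v',w')$, and let $R$ satisfy (C1) and (C2). By
  proposition~\ref{prop:retry} and lemma~\ref{lem:classical}(1,2),
  \[
    R(\A_w(U))\sub\A_{w'}(R(U))
    \qquad\text{and}\qquad
    R(\A_v(U))\sub\A_{v'}(R(U)).
  \]
  We describe one round of a translator at $(s,t)\in R$.

  \begin{itemize}
  \item The command is a reliable $a$. By the first inclusion and
    lemma~\ref{lem:classical}(3), some program of $w'$ at $t$ exits only in
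    $R(s[a])$. Run it, and return a response $d$ for which $s[a/d]$ is related
    to the exit state.

  \item The command is $(p,m)$. Let $U$ be the set of exit states of $p$, so
    that $s\in\A_v(U)$. By the second inclusion, some program $p'$ of $v'$ at
    $t$ exits only in $R(U)$. If $p'$ uses only reliable commands, run it.
    Otherwise issue the single command $(p',m)$.

    If $p'$ is run or committed, the new low-level state is related to the
    last state of some complete trace of $p$. Commit with that trace. If
    $(p',m)$ is refused with $n$, refuse with the same $n$. Neither state has
    then changed.
  \end{itemize}

  A high-level refusal arises only from a round consisting of one low-level
  refusal with the same two integers. So if the high-level run ends in
  refusals forming a busy play, the low-level run does too.
\end{proof}

\subsection{Countable interfaces}

The structure just built has subsets of $S$ as commands. For countable $S$ we
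can be more economical, and even fix the interaction structure in advance.

Let $w_S$ have, at every state, the commands $(C,m)$, where $m\in\Nat$ and the
\emph{request} $C\sub S$ has at most one element. A response is either a
\emph{grant}, that is, an element of $C$, which becomes the next state; or a
refusal $n>m$, which leaves the state unchanged. If $S$ is countable, then
$w_S$ has countably many commands and responses.

\begin{prop}\label{prop:countable}
  For each basic topology $X$ on a countable set $S$ there is a fair structure
  $F_X=(w_S,N_X)$ with $\T(F_X)=X$. Moreover, $R$ is a fair simulation
  $F_X\to F_{X'}$ iff $\CONV R$ is continuous.
\end{prop}
\begin{proof}
  Suppose a run eventually consists of refusals, at a state $s$. Let $W$ be
  the set of states requested infinitely often. Declare the run unfair if
  \[
    s\in\A(W),\qquad\text{or}\qquad
    s\in\B(W)\text{ and these refusals form a busy play.}
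  \]
  No other run is unfair. Write $F=F_X$. To \emph{poll} $U$ is to request only
  subsets of $U$ with at most one element, following a fixed list in which
  each occurs infinitely often.

  If $s\in\A(U)$, the client that polls $U$ and exits at the first grant is
  terminating. So $s\in\A_F(U)$.

  Let $s\notin\A(U)$, and take a client at $s$ that exits only in $U$. Let the
  Demon grant exactly the requests for states outside $\A(U)$. The client then
  never exits. If every resulting trace can be extended to include a further
  grant, some run has infinitely many grants, and is not unfair. Otherwise,
  after some trace ending in a state $s_1\notin\A(U)$, the client requests
  only subsets of $\A(U)$. By lemma~\ref{lem:game}(2) the refusals can then be
  chosen so that the play is not busy. As $W\sub\A(U)$, we have
  $s_1\notin\A(W)$, so this run is not unfair. Hence $s\notin\A_F(U)$.

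  If $s\in Z=\J(V)$, let the Demon grant exactly the requests for states
  in~$Z$. If a run ends in refusals at $s_1\in Z$, then $W$ is disjoint from
  $Z$, so $s_1\notin\B(W)$ and also $s_1\notin\A(W)$. The server is therefore
  fair, and $s\in\J_F(V)$.

  If $s\notin\J(V)$, then $s\in\B(S\setminus V)$. A server that stays in $V$
  must refuse for ever when the Angel polls $S\setminus V$. By
  lemma~\ref{lem:game}(1) it is followed by an unfair run. Hence
  $s\notin\J_F(V)$, and $\T(F)=X$.

  For the last claim, by lemma~\ref{lem:sound} we need only construct a
  translator when $\CONV R$ is continuous. Translate the successive
  occurrences of each request $C$ by polling $R(C)$, keeping the integers.
  Return a grant for a grant, and a refusal $n$ for a refusal~$n$. This
  maintains $R$. If the two runs end in refusals at $(s,t)\in R$, their sets
  of infinitely often requested states satisfy $R(W)\sub W'$. By (C1),
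  $s\in\A(W)$ implies $t\in\A'(W')$. By lemma~\ref{lem:classical}(2),
  $s\in\B(W)$ implies $t\in\B'(W')$. So unfairness is preserved.
\end{proof}

\subsection{Three limitations}

One would like to use tamer fairness properties, to admit all fair structures
as objects, and to reason constructively. Each wish fails.

\begin{prop}\label{prop:limits}\leavevmode
  \begin{enumerate}
    \item If $N$ is Borel in the product of discrete spaces of steps, then
      $\T(w,N)$ is generated.
    \item There are two finite fair structures with the same topology, between
      which the identity relation is not a fair simulation.
    \item {\rm(In IZF.)} If every basic topology on a three-element set is the
      topology of a fair structure on that set, then excluded middle holds.
  \end{enumerate}
\end{prop}
\begin{proof}
  \textit{1.} Fix $s$ and $U$. Let the Angel win if she exits in $U$, if the
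  Demon has no response, or if the run is unfair. By Martin's
  theorem~\cite{Martin}, games with a Borel payoff over any set of moves are
  determined. So $s\in\A_F(U)$ or $s\in\J_F(S\setminus U)$, which means that
  $\A=\B$. In the construction of proposition~\ref{prop:main}(1), all commands
  are then reliable.

  \smallbreak
  \textit{2.} Take states $s_0,s_1,t_0,t_1$. In $F$, the state $s_i$ has one
  command, with outcomes $\{t_i,s_{1-i}\}$; the $t_i$ have none; and all runs
  are unfair. In $F'$, each $s_i$ has a second command, with outcomes
  $\{t_0,t_1\}$, and no run is unfair. In both structures,
  \begin{itemize}
    \item $s_i\in\A(U)$ iff $U$ includes $\{s_i\}$, $\{t_i,s_{1-i}\}$ or
      $\{t_0,t_1\}$;
    \item $s_i\in\J(V)$ iff $V$ includes $\{s_i,t_i\}$ or
      $\{s_i,s_{1-i},t_{1-i}\}$;
    \item $t_i\in\A(U)$ iff $t_i\in U$ iff $t_i\in\J(U)$.
  \end{itemize}
  A translator for the identity $F\to F'$ needs, at $s_i$, a program that
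  exits only in $\{t_i,s_{1-i}\}$. The only one issues the first command and
  exits, since any other use of a command may end in $t_{1-i}$. So the
  translator can produce the unfair run through $s_0,s_1,s_0,\dots$, whereas
  $F'$ has no unfair run.

  \smallbreak
  \textit{3.} Let $P$ be a proposition and $S=\{s,t,u\}$. Put
  \[
    Z_0=\{s\}\cup\{t\mid P\},\qquad Z_1=\{s,u\},\qquad
    V=\{s\}\cup\{u\mid P\}.
  \]
  Let $\A$ be the identity, and let $\J(Y)$ be the union of those $Z_i$ that
  are included in~$Y$. Suppose this basic topology is $\T(F)$. Then there are
  fair servers $\tau_0$ and $\tau_1$ at $s$ that stay in $Z_0$ and $Z_1$
  respectively.

  Follow $\tau_0$ as long as its response leads to $s$, which is decidable.
  The first time it would lead to $t$, we know that $P$ holds and $V=Z_1$. Give
  that command to $\tau_1$ instead, and follow $\tau_1$ from then on. This
  server stays in~$V$.

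  Suppose an unfair run follows it. The switch cannot occur, since an unfair
  tail would follow $\tau_1$. So the run follows $\tau_0$, which is also
  absurd. The server is thus fair, and $s\in\J(V)$. Hence $Z_0\sub V$ or
  $Z_1\sub V$, that is, $\neg P$ or~$P$.
\end{proof}

\section{Components}\label{sec:components}

We now work in type theory. Another way to restrict the servers of an
interface is to admit only those that come from a given implementation.

\subsection{Presented topologies}

\begin{defn}
  An operator $\Phi$ on the subsets of $S$ is \emph{presented} if there is an
  interaction structure on $S$ such that $s\in\Phi(U)$ iff $s[a]\sub U$ for
  some command $a$ at~$s$. A basic topology is presented if both its operators
  are.
\end{defn}

In type theory, $\A_w$ and $\J_w$ are always presented, by the structures
$w^\ast$ and $(w^\bot)^\infty$ of \cite[\S4.4]{HH}. This is the only special
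feature of type theory used in this section.

A \emph{base} for an interior operator $\J$ is a set-indexed family
$(Z_k)_{k\in K}$ of closed sets such that
$\J(V)=\bigcup\{Z_k\mid Z_k\sub V\}$ for all~$V$. The next lemma is in
substance in~\cite{Hyv}.

\begin{lem}\label{lem:base}
  An interior operator is presented iff it has a base.
\end{lem}
\begin{proof}
  Given a presentation, put $Z_{(s,a)}=\J(s[a])$. This closed set
  contains~$s$, and if $s\in\J(V)$ then $Z_{(s,a)}\sub s[a]\sub V$ for
  some~$a$. Given a base, take as commands at $s$ the $k$ with $s\in Z_k$, and
  as outcomes of $k$ the elements of~$Z_k$.
\end{proof}

\begin{defn}
  A \emph{component} $C=(w,\rho,v)$ is a general simulation $\rho:w\to v$.
  Following \cite[\S6.2.4]{HH}, put $\T(C)=(S,\A_w,\J_C)$, where $S$ is the
  state space of $w$ and
  \[
    \J_C(V)=\CONV\rho\big(\J_v(\{t\mid\CONV\rho(t)\sub V\})\big).
  \]
\end{defn}

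The set $\J_C(V)$ is the largest subset of $V$ of the form $\CONV\rho(Z)$ with
$Z$ invariant for~$v$. So $\J_C$ is an interior operator, and these are its
closed sets. They are invariant for $w$ by proposition~\ref{prop:HH}, which
gives compatibility.

\subsection{Morphisms}

The natural candidate for a morphism of components is a commuting square of
simulations. We let its lower side look ahead at the server, in the manner of
the prophecy variables of Abadi and Lamport~\cite{AL}.

Let $(Z_k)_{k\in K}$ be a base for $\J_v$. In the base obtained from
$(v^\bot)^\infty$, an index $k$ is a state together with a server at that
state. Let $\widehat v$ be the interaction structure on $K$ with no commands.
A relation $Q$ into a structure with no commands is a general simulation iff
every $\CONV Q(k)$ is invariant. In particular
$\varepsilon_v=\{(t,k)\mid t\in Z_k\}$ is a general simulation
$v\to\widehat v$.

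\begin{defn}
  A \emph{refinement} from $(w,\rho,v)$ to $(w',\rho',v')$ is a general
  simulation $R:w\to w'$ for which there is a general simulation
  $Q:v\to\widehat{v'}$ with
  \[
    \rho\SEQ Q=R\SEQ\rho'\SEQ\varepsilon_{v'} .
  \]
\end{defn}

\begin{prop}\label{prop:components}\leavevmode
  \begin{enumerate}
    \item A basic topology has the form $\T(C)$ iff it is presented.
    \item $R$ is a refinement from $C$ to $C'$ iff $\CONV R$ is continuous
      from $\T(C')$ to $\T(C)$.
  \end{enumerate}
  Hence components and refinements, up to $\approx$, form a category dual to
  that of the presented basic topologies.
\end{prop}
\begin{proof}
  \textit{1.} If $(Z_k)$ is a base for $\J_v$, then $(\CONV\rho(Z_k))$ is a
  base for $\J_C$. So $\T(C)$ is presented.

  Conversely, let $w$ present $\A$, and let $(Z_k)_{k\in K}$ be a base
  for~$\J$. Then $\A(U)\sub\A_w(U)$ and $\A(U)$ is saturated, so $\A_w=\A$.
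  Since $s\in\A(s[a])$, compatibility makes each $Z_k$ invariant for~$w$.
  Therefore $\rho=\{(s,k)\mid s\in Z_k\}$ is a general simulation from $w$ to
  the structure on $K$ with no commands. For this component, $\J_C=\J$.

  \smallbreak
  \textit{2.} By proposition~\ref{prop:HH}, (C1) says that $R$ is a general
  simulation. Let $(Z'_k)$ be the base for $\J_{v'}$, and put
  $Y_k=\CONV R(\CONV{(\rho')}(Z'_k))$. The sets $\CONV{(\rho')}(Z'_k)$ are a
  base for $\J_{C'}$, and $\CONV R$ preserves unions. So (C2) says that each
  $Y_k$ is closed in $\T(C)$.

  On the other hand, the conditions on $Q$ say that each $\CONV Q(k)$ is
  invariant for $v$ and that $\CONV\rho(\CONV Q(k))=Y_k$. They imply that
  $Y_k$ is closed. Conversely, if each $Y_k$ is closed, they are satisfied by
  \[
    \CONV Q(k)=\J_v(\{t\mid\CONV\rho(t)\sub Y_k\}).
  \]
\end{proof}

In particular, the notion of refinement does not depend on the chosen base.
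For the identity component on $w$ we have $\T(C)=\T(w)$. So the duality
of~\cite{HH} is the restriction of this one to identity components.

\begin{remark}
  The look-ahead is needed even for finite components. Let $w=w'$ be the
  structure on $\{1,2,3\}$ with no commands. Let $v'$ give each of these
  states one command, whose outcomes are the other two, and let $\rho'$ be the
  identity. Let $v$ have the three pairs $\{i,j\}$ as states and no commands,
  and let $\rho$ be membership. In both components the closed sets are the
  unions of pairs, so the identity is continuous. But no relation $Q$ from $v$
  to $v'$ has $\rho\SEQ Q\approx\rho'$. Indeed $Q(\{i,j\})$ would lie in
  $\A_{v'}(\{i\})\cap\A_{v'}(\{j\})=\emptyset$, making $Q$ empty.
\end{remark}

\section{Presentations and power sets}\label{sec:power}

\subsection{The exact hypothesis}

Predicative theories do not prove that all covers are presented
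\cite{Gray83,CSSV,Curi}. We now determine what has to be added to CZF+Sep.

\begin{defn}
  The \emph{coinitiality scheme} {\rm CI} states: for every set $S$ and every
  class $\CC$ of subsets of $S$, there is a set $G\sub\CC$ such that each
  member of $\CC$ includes a member of~$G$.
\end{defn}

\begin{prop}\label{prop:CI}
  Over {\rm CZF+Sep}, the following schemes are equivalent:
  \begin{enumerate}
    \item {\rm CI};
    \item every basic topology is presented;
    \item every basic topology is isomorphic to the topology of a component.
  \end{enumerate}
  They follow from the power set axiom. When they hold, components and
  refinements are dual to the whole of $\BFTop$.
\end{prop}
\begin{proof}
  \textit{1}$\Rightarrow$\textit{2}: let $\Phi$ be monotone. For each $s$, the
  class $\{U\mid s\in\Phi(U)\}$ has a coinitial subset. By strong collection
  and union we obtain a family $(G_s)_{s\in S}$ of such subsets. Take the
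  members $U$ of $G_s$ as commands at $s$, with outcomes the elements of~$U$.

  \textit{2}$\Rightarrow$\textit{3}: all $\A_w$ and $\J_w$ are now presented,
  so proposition~\ref{prop:components} applies. This also gives the final
  claim.

  \textit{3}$\Rightarrow$\textit{1}: call a subset of $S$ \emph{large} if it
  includes a member of $\CC$. On the disjoint union $S+\{\infty\}$, define a
  basic topology by
  \[
    \A(W)=W\cup\{\infty\mid W\cap S\text{ is large}\},\qquad
    \J(W)=\emptyset .
  \]
  Suppose it is isomorphic to $\T(w,\rho,v)$, where $w$ has state space $S_1$.
  We then have relations $R_1$ from $S+\{\infty\}$ to $S_1$ and $R$ in the
  other direction. Both satisfy (C1), and $\A(R(R_1(y)))=\A(\{y\})$ for
  all~$y$.

  Let $\mathcal W$ be the set consisting of $R(R_1(\infty))$, the singletons
  $\{s\}$ for $s\in S$, and the sets $R(x[a])$ for $x\in S_1$ and $a$ a
  command at~$x$. Let $G$ be the set of all large $W\cap S$ with
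  $W\in\mathcal W$. Given $U\in\CC$, put
  \[
    U^+=U\cup\{\infty\mid\exists g\in G\ (g\sub U)\}.
  \]
  By construction, if $W\in\mathcal W$ and $W\sub U^+$, then $\A(W)\sub U^+$.

  Let $Y=\{x\in S_1\mid R(x)\sub U^+\}$. It is saturated, because
  $R(x)\sub\A(R(x[a]))$. It includes $R_1(U)$, because
  $R(R_1(s))\sub\A(\{s\})$. As $\infty\in\A(U)$, condition (C1) gives
  $R_1(\infty)\sub\A_w(R_1(U))\sub Y$. Therefore
  $\infty\in\A(R(R_1(\infty)))\sub U^+$, so $U$ includes a member of~$G$. Each
  member of $G$ includes a member of $\CC$, and strong collection yields a
  coinitial subset of~$\CC$.

  Finally, with power sets and separation, $\CC$ itself is a set.
\end{proof}

\begin{remark}
  CI is impredicative. The reason is the double negation cover, which also
  underlies the results cited above. Let $G$ be coinitial among the
  $g\sub\{0\}$ with $\neg\neg(0\in g)$. If $P$ is a $\neg\neg$-stable
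  proposition, some $g\in G$ is included in $\{0\mid P\vee\neg P\}$. Then $P$
  has a characteristic function $f:g\to2$, and $P$ is equivalent to
  $\neg\neg\exists x\in g\,(f(x)=1)$. By exponentiation the stable truth
  values form a set, and so do the stable subsets of any set. Over CZF, this
  last statement has the proof-theoretic strength of the power set
  axiom~\cite{Rathjen}.
\end{remark}

\subsection{A model without power sets}

It would be natural to guess that CI is equivalent to the power set axiom. It
is not.

\begin{prop}\label{prop:model}
  If {\rm ZFC} is consistent, then so is {\rm CZF+Sep+CI} together with the
  statement that the subsets of a singleton do not form a set.
\end{prop}

Without CI, this is a theorem of Lubarsky~\cite{Lub}. Our model is a part of
the $[0,1]$-valued universe of Takeuti and Titani~\cite{TT}, built in ZFC.

Let $\KK$ be the set of closed nowhere dense subsets of $[0,1]$ that contain
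$0$ and~$1$. It is closed under finite unions. A \emph{gap} of $K\in\KK$ is a
connected component of its complement. An \emph{automorphism} is an increasing
bijection of $[0,1]$.

\begin{lem}\label{lem:compress}
  Each $K\in\KK$ is included in some $K^+\in\KK$ with the following property.
  For every $L\in\KK$ there are automorphisms $\pi^-$ and $\pi^+$ that fix $K$
  pointwise, map $L$ into $K^+$, and satisfy $\pi^-(r)\le r\le\pi^+(r)$ for
  all~$r$.
\end{lem}
\begin{proof}
  A closed nowhere dense subset of a compact interval can be sent into the
  middle-thirds Cantor set by an increasing bijection of that interval onto
  $[0,1]$. To see this, add the endpoints and put a Cantor set in each gap.
  The result is perfect and nowhere dense, so its gaps are ordered like
  $\mathbb Q$. Match them in order with the gaps of the middle-thirds set, map
  them affinely, and extend by continuity.

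  In each gap $(a,b)$ of $K$, choose a strictly increasing sequence
  $(y_n)_{n\in\mathbb Z}$ with infimum $a$ and supremum~$b$. Obtain $K^+$ by
  adding to $K$ an affine copy of the middle-thirds set spanning each interval
  $I_n=[y_n,y_{n+1}]$. Then $K^+\in\KK$.

  Given $L$, let $\pi^{\pm}$ fix $K$ and map each $I_n$ increasingly onto
  $I_{n\pm1}$, sending $L\cap I_n$ into $K^+$. This is possible by the first
  paragraph.
\end{proof}

The interval $[0,1]$ is a complete Heyting algebra, where $r\to r'$ is $1$ if
$r\le r'$ and is $r'$ otherwise. For $K\sub[0,1]$, define the class $V^K$ of
\emph{names} recursively: a name is a function from a set of names to~$K$.
Atomic formulas have their usual values,
\begin{align*}
  \val{x\in y}&=\sup_{z\in\operatorname{dom}y}\big(y(z)\wedge\val{x=z}\big),\\
  \val{x=y}&=\inf_{z\in\operatorname{dom}x}\big(x(z)\to\val{z\in y}\big)\wedge
             \inf_{z\in\operatorname{dom}y}\big(y(z)\to\val{z\in x}\big),
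\end{align*}
and these satisfy the laws of equality in $V^{[0,1]}$~\cite{Gray79}. We let
quantifiers range over
\[
  M=\bigcup_{K\in\KK}V^K .
\]
Intuitionistic logic is sound for this interpretation. Since $M$ contains the
domain elements of its names, bounded quantifiers are computed over domains,
as usual.

An automorphism $\pi$ acts on names by $(\pi x)(\pi z)=\pi(x(z))$, and
permutes~$M$. By induction, first on names and then on formulas,
\[
  \val{\varphi(\pi x_1,\dots,\pi x_n)}=\pi\val{\varphi(x_1,\dots,x_n)} .
\]
If $\pi$ fixes $K$ pointwise, it fixes every name in $V^K$.

\begin{lem}\label{lem:support}
  If $K\in\KK$ and the parameters of $\varphi$ are in $V^K$, then
  $\val\varphi\in K$.
\end{lem}
\begin{proof}
  The value $\val\varphi$ is fixed by every automorphism that fixes $K$
  pointwise. Each point of a gap is moved by some such automorphism.
\end{proof}

\noindent\textbf{Proof of proposition~\ref{prop:model}:}
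We show that each axiom has value $1$ in~$M$. Throughout, $K\in\KK$ is chosen
so that the given sets and parameters are in~$V^K$.

\begin{description}
\item[Elementary axioms.]
  Extensionality follows from the definition of equality, and set induction
  from induction on names. The canonical name of $\omega$ lies in
  $V^{\{0,1\}}$. Given separation, pairs and unions only need supersets. For
  these, take the constant function $1$ on $\{x,y\}$ and on
  $\bigcup_{z\in\operatorname{dom}x}\operatorname{dom}z$.

\item[Separation.]
  The usual name for $\{z\in x\mid\varphi(z)\}$ is
  $z\mapsto x(z)\wedge\val{\varphi(z)}$. It belongs to $V^K$ by
  lemma~\ref{lem:support}.

\item[Collection.]
  Let $z\in\operatorname{dom}x$ and $y\in V^L$. With $\pi^+$ as in
  lemma~\ref{lem:compress}, we have $\pi^+y\in V^{K^+}$ and
  \[
    \val{\varphi(z,\pi^+y)}=\pi^+\val{\varphi(z,y)}\ge\val{\varphi(z,y)} .
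  \]
  So $\val{\exists y\,\varphi(z,y)}$ is already the supremum over $V^{K^+}$.
  By collection in ZFC, one set $Y\sub V^{K^+}$ gives these suprema for all
  $z\in\operatorname{dom}x$. The constant function $1$ on $Y$ is the required
  name. Strong collection follows by separation.

\item[Coinitiality.]
  Let $\psi(U)$ say that $U$ includes a member of the given class of subsets
  of~$S$. By strong collection, it suffices to find a set $G$ whose members
  satisfy $\psi$, and such that every $U$ satisfying $\psi$ includes a member
  of~$G$.

  Let the domain of $G$ be the set of all functions
  $g:\operatorname{dom}S\to K^+$, and put $G(g)=\val{\psi(g)}$. Then
  $G\in V^{K^+}$ by lemma~\ref{lem:support}, and
  $\val{\forall g\in G\,\psi(g)}=1$.

  Let $U\in V^L$, where $K\sub L\in\KK$, and let $0\le r<\val{\psi(U)}$.
  Define a name $U_r$ with the same domain as $S$ by
  \[
    U_r(z)=
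    \begin{cases}
      1&\text{if }\val{z\in U}>r,\\
      \val{z\in U}&\text{otherwise.}
    \end{cases}
  \]
  We have $\val{U\cap S\sub U_r}=1$, so
  $\val{\psi(U_r)}\ge\val{\psi(U)}>r$. Also $U_r\in V^{L_r}$, where
  $L_r=K\cup(L\cap[0,r])\in\KK$. By lemma~\ref{lem:support}, the value
  $\val{\psi(U_r)}$ lies in $L_r$. As it exceeds $r$, it lies in~$K$.

  Take $\pi^-$ for $L$ from lemma~\ref{lem:compress}, and put $g=\pi^-U_r$.
  Then $g\in\operatorname{dom}G$, and
  \[
    G(g)=\pi^-\val{\psi(U_r)}=\val{\psi(U_r)}>r .
  \]
  Moreover $g(z)\le U_r(z)$ for all $z$. So for each $z$, either
  $g(z)\le\val{z\in U}$ or $\val{z\in U}>r$, and hence $\val{g\sub U}\ge r$.
  Since $r$ was arbitrary,
  $\val{\psi(U)}\le\val{\exists g\in G\,(g\sub U)}$.

\item[Subset collection.]
  Given the other axioms, this is equivalent to fullness~\cite{AR}. Fullness
  is CI for the class of total relations between two sets.

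\item[Failure of power set.]
  Let $G\in V^K$ and $r\in[0,1]\setminus K$. The name $x_r=\{(\emptyset,r)\}$
  is in $M$ and denotes a subset of $\{\emptyset\}$. For
  $g\in\operatorname{dom}G$, the value $r'=\val{\emptyset\in g}$ is in $K$, so
  $r'\ne r$ and
  \[
    \val{x_r=g}\le(r\to r')\wedge(r'\to r)\le r .
  \]
  Thus $\val{x_r\in G}\le r$. Since $K$ is nowhere dense, $r$ can be
  arbitrarily small. The statement that $G$ contains all subsets of
  $\{\emptyset\}$ therefore has value~$0$, for every $G$.\hfill$\Box$
\end{description}

\begin{cor}
  Over {\rm CZF+Sep}, and if {\rm ZFC} is consistent, none of the following
  implies the power set axiom:
  \begin{enumerate}
    \item components are dual to all basic topologies;
    \item every formal cover is set-presented;
    \item van den Berg's unrestricted principle of non-deterministic inductive
      definitions~\cite{vdB}.
  \end{enumerate}
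\end{cor}
\begin{proof}
  All three follow from CI. The first two do so by proposition~\ref{prop:CI}
  and its proof. The third asserts, for certain classes $\CC$ of subsets of a
  set $S$, that there is a set $G\sub\CC$ such that $s\in U\in\CC$ implies
  $s\in g\sub U$ for some $g\in G$. Apply CI to $\{U\in\CC\mid s\in U\}$ for
  each $s$, collect the results, and take their union.
\end{proof}

\section{Conclusion, and remaining questions}

Classically, the axioms of a basic topology say exactly what can be said about
the clients and servers of a fair interface. The operators $\A$ and $\J$ are
dual precisely when the associated games are determined, and compatibility is
all that survives otherwise. Constructively, an implementation takes the place
of the fairness clause, and the only remaining obstacle is one of size.

Proposition~\ref{prop:limits}(2) shows that fair simulations can distinguish
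structures with the same topology. We do not know what should be added to a
basic topology to classify all fair structures. Nor do we know whether
proposition~\ref{prop:model} has a counterpart in type theory, where
presentations would be given by a function.

\paragraph{Acknowledgments.}
The client-server reading of $\A$ and $\J$, transactions as composite
commands, and the topology of a component all come from~\cite{HH}. A finite
analogue of the passage from duality to compatibility is van Benthem's
description of the players' powers in games of imperfect
information~\cite{vB}. Taking a union of models in order to lose power sets
while keeping collection goes back, in classical set theory, to
Zarach~\cite{Zar}.

\end{document}
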